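\documentclass[a4paper,10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathtools,enumitem,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{prob}[thm]{Problem}
\newtheoremstyle{intro}{}{}{\itshape}{}{\bfseries}{.}{ }{\thmname{#1} \thmnote{#3}}
\theoremstyle{intro}
\newtheorem{introThm}{Theorem}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\renewcommand{\sl}{\mathfrak{sl}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ht}{\operatorname{ht}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Rep}{\operatorname{Rep}}

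\begin{document}

\title[Natural Isomorphisms Between Affine and W-Algebra Modules]{Character Identities and Natural Isomorphisms Between Affine and W-Algebra Modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Adamovi\'c and M\"oller found that a substitution of variables turns characters of affine $\sl_2$ at level $-2+p/u$ into characters of the Virasoro $(p,3u)$-minimal model. We extend this to every simple Lie algebra $\g$ and to noncritical levels $k$, admissible or not. The partner is the principal W-algebra at the level $k'$ with $k'+h^\vee=(k+h^\vee)/(h+1)$. The identity holds for all integral highest weights if and only if $k+h^\vee$ is irrational or has numerator coprime to $h+1$.

We then lift the identity to modules. Every module in the relevant blocks of the affine category $\cO$ carries an action of the W-algebra on the same vector space, and the two actions have the same homomorphisms and the same submodules. In particular, $V^k(\g)$ and $\W^{k'}(\g)$ have isomorphic lattices of ideals.

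Finally, we show that the Galois conjugacy conjectured by Adamovi\'c and M\"oller holds for the braided categories but fails for the ribbon categories.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Affine vertex operator algebras and principal W-algebras have different numbers of generators and very different operator product expansions. We show that, after a rescaling of the level, they nevertheless act on the same vector spaces and have the same invariant subspaces there.

\medskip

\noindent\emph{Background.} Let $k+2=p/u>0$ with $3\nmid p$. Adamovi\'c and M\"oller \cite{AM26} proved that the substitution $(w,q)\mapsto(q^{-1/2},q^3)$ turns the characters of the admissible $\hat\sl_2$-modules of level $k$, or of the Weyl modules if $p=1$, into irreducible Virasoro characters of central charge $c_{p,3u}$. In Remark~3.4 of their paper they sketch a second proof, which combines Fiebig's equivalences of blocks \cite{Fie06} with Drinfeld-Sokolov reduction, and suggest it as a route to higher rank.

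Jiang \cite{Jia26} found the substitution in higher rank, where $3$ becomes $h+1$ for the Coxeter number $h$. He proved the vacuum identity for simply-laced $\g$ at boundary admissible levels, obtained further identities for nonprincipal W-algebras, treated modules in examples and conjectured a general extension to modules.

\medskip

\noindent\emph{Motivation.} Two questions remain. The first is the true range of the identity. The second is whether it reflects any structure. An equality of characters only gives a linear isomorphism for one module at a time. The explicit map between Verma modules in \cite{AM26} does not preserve singular vectors and so does not pass to quotients, and the same obstacle appears in \cite{Jia26}.

\medskip

\noindent\emph{Arbitrary Levels.} Let $\g$ be any simple Lie algebra and put
\begin{equation*}
N\coloneqq h+1,\qquad\kappa\coloneqq k+h^\vee\neq0,\qquad\kappa'=k'+h^\vee\coloneqq\kappa/N.
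\end{equation*}
For $d\in\Z_{>0}$ we call $\lambda\in\h^*$ \emph{$d$-compatible} if, for all roots $\alpha$ of $\g$ and all $n\in\Z$,
\begin{equation}\label{eq:compatible}
\frac{2}{(\alpha,\alpha)}\Bigl((\lambda,\alpha)+\frac{n\kappa}{d}\Bigr)\in\Z\quad\Longrightarrow\quad d\mid n.
\end{equation}
\emph{Compatible} means $N$-compatible. We call $k$ \emph{good} if $\kappa\notin\Q$ or if the numerator of $\kappa$ is coprime to $N$. At a good level, all weights in $P+\kappa P^\vee$ are compatible. Let $L_\W(\lambda)$ be the irreducible $\W^{k'}(\g)$-module with central character $\lambda-\kappa'\rho^\vee$, so that $L_\W(0)$ is the simple W-algebra $\W_{k'}(\g)$.
\begin{introThm}[\ref{thm:char} (and Theorem \ref{thm:sharp})]
For every compatible weight $\lambda$,
\begin{equation*}
\ch^*_{L_k(\lambda)}(q^{-\rho^\vee},q^N)=\ch^*_{L_\W(\lambda)}(q).
\end{equation*}
This identity holds for all integral weights $\lambda$ if and only if $k$ is good.
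\end{introThm}
At admissible levels this provides the module identities anticipated in Section~7 of \cite{Jia26}; there one could also use the character formulae of \cite{KW88,FKW92}. But no admissibility is needed. For example, the theorem relates the vacuum characters of $L_{-2}(D_4)$ and $\W_{-6+4/7}(D_4)$, and those of $L_{-6}(E_8)$ and $\W_{-30+24/31}(E_8)$.

\medskip

\noindent\emph{Natural Isomorphisms.} Our main result answers the second question. It goes beyond \cite{AM26} already for $\sl_2$.
\begin{introThm}[\ref{thm:main}]
Let $\lambda$ be compatible. Every module in the block of $L_k(\lambda)$ in the affine category $\cO$ can be equipped with an action of $\W^{k'}(\g)$, with conformal grading given by $NL_0-\rho^\vee_0$, such that Verma modules become Verma modules and the two actions have the same homomorphisms and the same submodules.
\end{introThm}
Thus a single isomorphism of Verma modules matches all singular vectors and descends to all subquotients (Corollary~\ref{cor:verma}). At good levels there is a graded isomorphism $V^k(\g)\to\W^{k'}(\g)$ that identifies the ideals (Corollary~\ref{cor:ideals}). The construction involves choices, and we do not obtain a closed formula for the action.

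The character identity is proved along the route suggested in \cite{AM26}, and its deep inputs are the theorems of Fiebig \cite{Fie06} and Arakawa \cite{Ara07}. To pass to modules, we feed the identity back into a representability argument of the kind familiar from Morita theory, and then prove that the resulting functor is full.

\medskip

\noindent\emph{Integral Levels.} For good $k\in\Z_{\geq0}$, every irreducible $\W_{k'}(\g)$-module arises in this way (Corollary~\ref{cor:integral}). For $\sl_2$ we also settle Conjecture~4.2 of \cite{AM26}.
\begin{introThm}[\ref{thm:galois}]
Let $p\geq4$ and $3\nmid p$. Then $\Rep(L_{p-2}(\sl_2))$ and $\Rep(L_\mathrm{Vir}(c_{p,3},0))$ are Galois conjugate as braided fusion categories, but not as ribbon categories.
\end{introThm}

\medskip

\noindent\emph{Generalisations.} Section~\ref{sec:nilpotent} treats other nilpotent orbits. In Section~\ref{sec:three} we observe that, up to a sign, the assignment of modes in \cite{AM26} is an isomorphism of Lie algebras in characteristic~$3$.

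\subsection*{Notation}

The Lie algebra $\g$ has rank $\ell$, Cartan subalgebra $\h$, root system $R$, Weyl group $W$ and exponents $m_1,\dots,m_\ell$. We identify $\h$ with $\h^*$ by the form for which long roots have norm $2$. We put $r_\alpha=2/(\alpha,\alpha)$ and $r^\vee=\max r_\alpha$, and note that $r^\vee\mid h$. The root, weight and coweight lattices are $Q$, $P$ and $P^\vee$, the Weyl vector and covector are $\rho$ and $\rho^\vee$, and $\Ht\gamma=(\gamma,\rho^\vee)$. A rational $\kappa$ is written as $p/u$ with $u>0$ and $(p,u)=1$.

Characters are $\ch^*_X(e^z,q)=\tr_Xe^{z_0}q^{L_0}$, computed on generalised eigenspaces. Thus $\ch^*_X(q^{-\rho^\vee},q^N)$ is the graded dimension for $NL_0-\rho^\vee_0$.

\section{Vertex Operator Algebras and Their Representations}

We collect the known results that we use.

\subsection{Affine Vertex Operator Algebras}

Let $\cO$ be the category of weight modules for the Kac-Moody algebra $\hat\g\oplus\C D$ that have finite-dimensional weight spaces and whose weights are bounded above by finitely many weights. For an affine weight $\mu$, with finite part $\bar\mu$, let $M(\mu)$, $M(\mu)^*$ and $L(\mu)$ be the Verma, dual Verma and irreducible module.

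For $\lambda\in\h^*$ put $\hat\lambda=\lambda+k\Lambda_0$, $M_k(\lambda)=M(\hat\lambda)$ and $L_k(\lambda)=L(\hat\lambda)$. The highest-weight vector has $L_0$-weight $\Delta_\lambda=(\lambda,\lambda+2\rho)/(2\kappa)$. A real root $\beta=\alpha+n\delta$ is \emph{integral} for $\hat\lambda$ if
\begin{equation}\label{eq:pairing}
\langle\hat\lambda+\hat\rho,\beta^\vee\rangle=r_\alpha\bigl((\lambda+\rho,\alpha)+n\kappa\bigr)
\end{equation}
is an integer. The reflections in the integral roots generate a Coxeter group $W(\hat\lambda)$. Its simple reflections are the $s_\beta$, for positive integral $\beta$, that permute the other positive integral roots. The block $\cO_{[\hat\lambda]}$ consists of the modules whose irreducible subquotients have highest weights in $[\hat\lambda]=W(\hat\lambda)\cdot\hat\lambda$. Since $\kappa\neq0$, the following holds.
\begin{enumerate}[label=(A\arabic*)]
\item\label{A1} If $\beta$ is a positive real root and $m=\langle\hat\lambda+\hat\rho,\beta^\vee\rangle\in\Z_{>0}$, then $M(\hat\lambda-m\beta)$ embeds into $M(\hat\lambda)$. Every weight of the maximal proper submodule of $M(\hat\lambda)$ is at most $\hat\lambda-m\beta$ for such a pair $(\beta,m)$ \cite{KK79}.
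\item\label{A2} The orbit $[\hat\lambda]$ has finite stabilisers. It contains a dominant or an antidominant weight $\mu$, meaning that $\langle\mu+\hat\rho,\beta^\vee\rangle\geq0$, respectively $\leq0$, for all positive integral $\beta$ \cite[Section~2]{KT00}.
\end{enumerate}

\begin{thm}[\cite{Fie06}]\label{thm:fiebig}
Let $\mu$ and $\mu'$ be weights of possibly different noncritical levels, both dominant or both antidominant. Let $w\mapsto w'$ be an isomorphism of Coxeter systems $W(\mu)\to W(\mu')$ that matches the stabilisers of $\mu$ and $\mu'$. Then there is a $\C$-linear equivalence $\cO_{[\mu]}\to\cO_{[\mu']}$ that sends $M(w\cdot\mu)$ to $M(w'\cdot\mu')$.
\end{thm}
Fiebig allows infinite-dimensional weight spaces. Inside his blocks, ours consist of the objects with finite multiplicities in the dominant case and of the objects of finite length in the antidominant case. So his equivalence restricts to them.

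The equivalence matches the irreducible quotients of the Verma modules. It also matches the dual Verma modules, because $M(\xi)^*$ is characterised by having the multiplicities of $M(\xi)$ and a submodule $L(\xi)$ that lies in every nonzero submodule.

\subsection{Principal W-Algebras}

Let $\W=\W^{k'}(\g)$ be the universal principal W-algebra. It is freely generated in weights $m_i+1$, and its Zhu algebra is the centre of $U(\g)$. Hence it has Verma modules $\mathbf{M}(\nu)$ with irreducible quotients $\mathbf{L}(\nu)$, for $\nu\in\h^*$, whose isomorphism classes correspond to the orbits $W(\nu+\rho)$. We put
\begin{equation*}
M_\W(\lambda)\coloneqq\mathbf{M}(\lambda-\kappa'\rho^\vee),\qquad L_\W(\lambda)\coloneqq\mathbf{L}(\lambda-\kappa'\rho^\vee).
\end{equation*}
Then $L_\W(0)=\W_{k'}(\g)$ and \cite{FKW92,Ara07}
\begin{equation}\label{eq:Wverma}
\ch^*_{M_\W(\lambda)}(q)=\frac{q^{\Delta'_\lambda}}{(q;q)_\infty^\ell},\qquad\Delta'_\lambda\coloneqq\frac{(\lambda,\lambda+2\rho)}{2\kappa'}-(\lambda,\rho^\vee)=N\Delta_\lambda-(\lambda,\rho^\vee).
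\end{equation}

Let $H=H^0_-$ be the ``$-$''-reduction functor of \cite{FKW92} on the category $\cO$ at level~$k'$. The complex defining $H(Y)$ is the tensor product of $Y$ with a nonnegatively graded ghost space, and its differential commutes with $D$. So $-D$ makes $H(Y)$ a graded $\W$-module, and $H(Y)_n=0$ if $-D$ has only eigenvalues greater than $n$ on~$Y$.

\begin{thm}[{\cite[Main Theorem~1 and Sections~7 and~8]{Ara07}}]\label{thm:arakawa}
The functor $H$ is exact. For every weight $\mu$ of level $k'$, one has $H(M(\mu))\cong\mathbf{M}(\bar\mu)$, with generator in degree $-\mu(D)$. If $r_\alpha(\bar\mu+\rho,\alpha)\notin\Z_{>0}$ for all positive $\alpha\in R$, then $H(L(\mu))\cong\mathbf{L}(\bar\mu)$, and $H(M(\mu)^*)$ is the contragredient of a Verma module.
\end{thm}
Our labels differ from those in \cite{Ara07} by $-w_0$. This changes neither the characters nor the label of the vacuum module.

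\section{Character Identities}

We first compare Verma modules, then integral root systems, and finally irreducible modules.

\subsection{Verma Modules}

Grade the affine root lattice by
\begin{equation*}
\deg(\gamma+n\delta)\coloneqq\Ht\gamma+Nn.
\end{equation*}
Then $\deg\alpha_0=2$ and $\deg\alpha_i=1$ for $i\neq0$. In particular, no root has degree $0$, and a root is positive if and only if its degree is. The next count is also the key step in Section~4 of \cite{Jia26}.

\begin{lem}\label{lem:verma}
For all $\lambda\in\h^*$, one has $\ch^*_{M_k(\lambda)}(q^{-\rho^\vee},q^N)=\ch^*_{M_\W(\lambda)}(q)$.
\end{lem}
\begin{proof}
By \eqref{eq:Wverma}, we must show that there are $\ell$ roots of each degree $n\geq1$, counted with multiplicity. If $N\mid n$, the only one is $(n/N)\delta$, of multiplicity $\ell$. Otherwise, let $n\equiv i\pmod N$ with $1\leq i\leq h$. The roots of degree $n$ correspond to the $\alpha\in R$ of height $i$ or $i-N$. The number of roots of height $i\geq1$ is the number of exponents $m\geq i$, and the exponents are symmetric under $m\mapsto h-m$ \cite{Kos59}. So the total is $\#\{a\mid m_a\geq i\}+\#\{a\mid m_a\leq i-1\}=\ell$.
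\end{proof}

Fix $\lambda$. For $X\in\cO_{[\hat\lambda]}$ and $\mu\in[\hat\lambda]$, put
\begin{equation*}
X_n\coloneqq\bigoplus_{\deg\beta=n}X_{\hat\lambda-\beta},\qquad n(\mu)\coloneqq\deg(\hat\lambda-\mu).
\end{equation*}
The spaces $X_n$ are finite-dimensional and vanish for $n\ll0$. We shall often use local composition series \cite{DGK82} in the following form.
\begin{enumerate}[label=(A\arabic*),start=3]
\item\label{A3} For each $n$, the module $X$ has a finite filtration in which every factor is irreducible or is concentrated in degrees greater than $n$.
\end{enumerate}
Indeed, a weight vector of lowest degree generates a highest-weight module $U$ with maximal proper submodule $U'$, and induction on $\sum_{i\leq n}\dim X_i$ applies to $U'$ and to $X/U$.

If $\mu=\hat\lambda-\gamma-n\delta\in[\hat\lambda]$, then $|\mu+\hat\rho|^2=|\hat\lambda+\hat\rho|^2$ gives $\Delta_{\bar\mu}=\Delta_\lambda+n$, and hence
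\begin{equation}\label{eq:shift}
\Delta'_{\bar\mu}=\Delta'_\lambda+n(\mu).
\end{equation}
By \ref{A3}, $X_n$ is therefore the generalised eigenspace of $NL_0-\rho_0^\vee$ for the eigenvalue $\Delta'_\lambda+n$. Likewise, the eigenspaces of $D$ are the generalised eigenspaces of $L_0$. So, within a block, submodules and homomorphisms for $\hat\g$ automatically respect $D$.

\subsection{Integral Roots}

\begin{lem}\label{lem:good}
If $\kappa\notin\Q$ or $(d,pr^\vee)=1$, then every $\lambda\in P+\kappa P^\vee$ is $d$-compatible. In particular, these weights are compatible if $k$ is good.
\end{lem}
\begin{proof}
Let $\lambda\in P+\kappa\eta$ with $\eta\in P^\vee$. The premise of \eqref{eq:compatible} says that $r_\alpha\kappa n'/d\in\Z$ for $n'=n+d(\eta,\alpha)$. If $\kappa\notin\Q$, then $n'=0$. Otherwise $d\mid r_\alpha pn'$, and so $d\mid n'$. In both cases $d\mid n$. For the last assertion, recall that $r^\vee\mid N-1$.
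\end{proof}

Let $d\in\Z_{>0}$, and let $\eta\in P^\vee$ satisfy $0\leq(\alpha,\eta)<d$ for all positive $\alpha\in R$. We need the cases $(d,\eta)=(N,\rho^\vee)$ and $\eta=0$. For $\beta=\gamma+n\delta$ in the affine root lattice, define
\begin{gather*}
\hat\nu\coloneqq\lambda-\frac{\kappa}{d}\eta+\Bigl(\frac{\kappa}{d}-h^\vee\Bigr)\Lambda_0,\\
j(\beta)\coloneqq\gamma+\bigl(dn+(\gamma,\eta)\bigr)\delta,\qquad J(\hat\lambda-\beta)\coloneqq\hat\nu-j(\beta).
\end{gather*}

\begin{prop}\label{prop:equiv}
If $\lambda$ is $d$-compatible, then $j$ maps the integral roots of $\hat\lambda$ bijectively to those of $\hat\nu$. There is an equivalence $E\colon\cO_{[\hat\lambda]}\to\cO_{[\hat\nu]}$ that sends $M(\mu)$, $M(\mu)^*$ and $L(\mu)$ to $M(J\mu)$, $M(J\mu)^*$ and $L(J\mu)$, respectively.
\end{prop}
\begin{proof}
By \eqref{eq:pairing},
\begin{equation}\label{eq:pairing2}
\langle\hat\nu+\hat\rho,(\alpha+s\delta)^\vee\rangle=r_\alpha\Bigl((\lambda+\rho,\alpha)+\bigl(s-(\alpha,\eta)\bigr)\frac{\kappa}{d}\Bigr).
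\end{equation}
By \eqref{eq:compatible}, this can be an integer only if $\alpha+s\delta=j(\beta)$ for a real root $\beta$, and for such roots it equals $\langle\hat\lambda+\hat\rho,\beta^\vee\rangle$. This proves the first assertion.

The condition on $\eta$ ensures that $j$ preserves the sign of real roots. Moreover, $j$ is an isometric automorphism of the rational span of the affine roots, on which the affine Weyl group acts faithfully. Hence conjugation by $j$ is an isomorphism of Coxeter systems $W(\hat\lambda)\to W(\hat\nu)$ with $s_\beta\mapsto s_{j(\beta)}$.

As $j$ is an isometry, $\langle J\mu+\hat\rho,j(\beta)^\vee\rangle=\langle\mu+\hat\rho,\beta^\vee\rangle$ for all $\mu\in[\hat\lambda]$. So $J(s_\beta\cdot\mu)=s_{j(\beta)}\cdot J\mu$ for integral $\beta$. Thus $J\colon[\hat\lambda]\to[\hat\nu]$ is an equivariant bijection that preserves dominance and antidominance. Now apply \ref{A2} and Theorem~\ref{thm:fiebig}.
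\end{proof}

\subsection{Irreducible Modules}

Let $\lambda$ be compatible and take $(d,\eta)=(N,\rho^\vee)$. Then $J\mu$ has level $k'$ and finite part $\bar\mu-\kappa'\rho^\vee$, and $-(J\mu)(D)=n(\mu)$. The coefficient of $\delta$ in $j(\beta)$ is $\deg\beta$, which is nonzero for every root $\beta$. So Proposition~\ref{prop:equiv} shows that
\begin{equation}\label{eq:nondeg}
\text{no }\alpha\in R\text{ is integral for }J\mu,\quad\mu\in[\hat\lambda].
\end{equation}
Hence all of Theorem~\ref{thm:arakawa} applies. The exact functor
\begin{equation*}
\Phi\coloneqq H\circ E
\end{equation*}
from $\cO_{[\hat\lambda]}$ to graded $\W$-modules sends $M(\mu)$ to $M_\W(\bar\mu)$ and $L(\mu)$ to $L_\W(\bar\mu)$, and it sends $M(\mu)^*$ to the contragredient of a Verma module. All three have lowest degree $n(\mu)$.

If $X$ is concentrated in degrees greater than $n$, then so are the irreducible subquotients of $E(X)$ with respect to $-D$. The same is then true of $E(X)$, and so $\Phi(X)_n=0$.

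\begin{thm}\label{thm:char}
Let $k\neq-h^\vee$ and let $\lambda$ be compatible. For all $X\in\cO_{[\hat\lambda]}$ and $n\in\Z$, the space $\Phi(X)_n$ is the generalised $L_0$-eigenspace for the eigenvalue $\Delta'_\lambda+n$, and $\dim\Phi(X)_n=\dim X_n$. In particular,
\begin{equation}\label{eq:identity}
\ch^*_{L_k(\lambda)}(q^{-\rho^\vee},q^N)=\ch^*_{L_\W(\lambda)}(q).
\end{equation}
\end{thm}
\begin{proof}
Fix $n$. Both dimensions are additive in short exact sequences, and they agree on Verma modules by Lemma~\ref{lem:verma}. We show that they agree for all $X$ concentrated in degrees at least $m$, by descending induction on $m$. For $m>n$ both vanish. For the inductive step we may assume by \ref{A3} that $X=L(\mu)$. The kernel of $M(\mu)\to L(\mu)$ is concentrated in degrees at least $m+1$, so the claim follows.

By \eqref{eq:shift}, $L_0$ acts on $\Phi(L(\mu))_n$ as $\Delta'_\lambda+n$. The assertion on eigenvalues now follows from \ref{A3}.
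\end{proof}

\begin{rem}\label{rem:admissible}
Let $k$ be good and admissible. The irreducible highest-weight $L_k(\g)$-modules are the $L_k(\lambda)$ with $\lambda\in P+\kappa P^\vee$ and $\hat\lambda$ regular dominant \cite{Ara16}, so \eqref{eq:identity} covers all of them. The level $k'=-h^\vee+p/(Nu)$ is nondegenerate admissible. By the proof of Proposition~\ref{prop:equiv} and by \eqref{eq:nondeg}, so is the weight $\hat\nu$. Hence $L_\W(\lambda)$ is a module for the rational minimal model $\W_{k'}(\g)$ \cite{Ara15b}.

For $\sl_2$ and Dynkin label $\lambda=r-s\kappa$, the weight $\lambda+\rho-\kappa'\rho^\vee$ has label $(r+1)-(3s+1)\kappa'$. This recovers Proposition~3.6 of \cite{AM26}.
\end{rem}

\subsection{Sharpness}

\begin{thm}\label{thm:sharp}
Let $k\neq-h^\vee$. The identity \eqref{eq:identity} holds for all $\lambda\in P$ if and only if $k$ is good.
\end{thm}
\begin{proof}
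If $k$ is good, use Lemma~\ref{lem:good} and Theorem~\ref{thm:char}. Suppose that $\kappa=p/u$ with $b=(p,N)>1$. Then $\kappa'=p'/u'$ for $p'=p/b$ and $u'=uN/b$. Note that $uN\geq2u'$ and $uN\geq3$. Fix a long simple root $\alpha$ and define
\begin{alignat*}{4}
x&=1-p',\quad&s&=u'+1,\quad&\beta'&=\alpha+s\delta&&\text{if }p>0,\\
x&=p-p'-1,\quad&s&=uN-u'-1,\quad&\beta'&=-\alpha+s\delta\quad&&\text{if }p<0.
\end{alignat*}
In both cases $s\geq1$. Let $\lambda\in P$ satisfy $(\lambda+\rho,\alpha)=x$, and let $\hat\nu=\lambda-\kappa'\rho^\vee+k'\Lambda_0$. Formula \eqref{eq:pairing2} gives $\langle\hat\nu+\hat\rho,\beta'^\vee\rangle=1$. By \ref{A1} and the exactness of $H$, the module $M_\W(\lambda)$ contains a Verma submodule generated in degree $s$. Hence $\dim L_\W(\lambda)_s<\dim M_\W(\lambda)_s$.

We show that $L_k(\lambda)_s=M_k(\lambda)_s$ if the other Dynkin labels of $\lambda$ are large. By Lemma~\ref{lem:verma}, \eqref{eq:identity} then fails. In view of \ref{A1}, we must exclude positive real roots $\beta=\gamma+n\delta$ with $m=\langle\hat\lambda+\hat\rho,\beta^\vee\rangle\in\Z_{>0}$ and $m\deg\beta\leq s$.

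The last inequality bounds $m$ and $n$, and hence $|(\lambda+\rho,\gamma)|$, independently of $\lambda$. So large labels exclude all $\gamma\neq\pm\alpha$. The remaining integral roots are $\beta=\pm\alpha+iu\delta$, with $m=\pm x+ip$ and $\deg\beta=iuN\pm1$. Here $i\geq0$ for the upper sign and $i\geq1$ for the lower sign.

If $p<0$, then $m\leq x<0$ or $m\leq p'+1\leq0$, respectively. If $p>0$, then $i=0$ gives $m=x\leq0$. For $i\geq1$ and the upper sign, $\deg\beta\geq uN+1>s$. For the lower sign, $m\geq p+p'-1\geq2$, and so $m\deg\beta\geq2(uN-1)\geq2u'+1>s$.
\end{proof}

\begin{rem}
Even at a good level, some condition on $\lambda$ is needed. Take $\g=\sl_2$, $k=-1$ and Dynkin label $\lambda=-2/3$. Then $M_k(\lambda)$ has no integral roots and is irreducible. But $M_\W(\lambda)$ is the Virasoro Verma module of central charge $-7$ and weight $h_{1,3}=-1/3$, which has a singular vector in degree $3$. So \eqref{eq:identity} fails, and such weights must be excluded from Proposition~3.11 of \cite{AM26}.
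\end{rem}

\section{Natural Isomorphisms}

We now lift Theorem~\ref{thm:char} from dimensions to modules.

\begin{thm}\label{thm:main}
Let $k\neq-h^\vee$ and let $\lambda$ be compatible. One can equip the underlying vector space of every $X\in\cO_{[\hat\lambda]}$ with a $\W^{k'}(\g)$-module structure such that the following holds.
\begin{enumerate}
\item For every eigenvalue, the generalised eigenspaces of the operator $L_0$ of $\W$ and of the affine operator $NL_0-\rho_0^\vee$ coincide.
\item As $\W$-modules, $M(\mu)\cong M_\W(\bar\mu)$ and $L(\mu)\cong L_\W(\bar\mu)$ for all $\mu\in[\hat\lambda]$.
\item A linear map $X\to Y$ is $\hat\g$-linear if and only if it is $\W$-linear.
\item A subspace of $X$ is a $\hat\g$-submodule if and only if it is a $\W$-submodule.
\item On any finite-dimensional subspace of $X$, each mode of $\W$ agrees with an element of $U(\hat\g)$, and each element of $\hat\g$ agrees with a polynomial in the modes of $\W$.
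\end{enumerate}
\end{thm}
The proof occupies the next two subsections.

\subsection{Construction of the Action}

We use truncated projective modules \cite{RW82}. Let $\cO^t\subseteq\cO_{[\hat\lambda]}$ consist of the modules concentrated in degrees at least $-t$, and let $n(\mu)\geq-t$. Induce the weight $\mu$ from the Cartan to the Borel subalgebra, divide by the part of degree less than $-t$, and induce the resulting finite-dimensional module to the Kac-Moody algebra. The block component of this module has a finite Verma flag and represents $X\mapsto X_\mu$ on $\cO^t$.

One of its indecomposable summands is a projective cover $P_t(\mu)$ of $L(\mu)$ in $\cO^t$. It is generated by a vector of weight $\mu$, and $\dim\Hom(P_t(\mu),L(\mu'))=\delta_{\mu,\mu'}$. Choose surjections $P_{t+1}(\mu)\to P_t(\mu)$ that commute with the projections to $L(\mu)$, and put
\begin{equation*}
\Pi_\mu(X)\coloneqq\varinjlim_t\Hom_{\hat\g}(P_t(\mu),X).
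\end{equation*}
This functor is exact, since every short exact sequence lies in $\cO^t$ for large $t$.

\begin{prop}\label{prop:natural}
There are graded linear isomorphisms $\chi_X\colon X\to\Phi(X)$ that are natural in $X\in\cO_{[\hat\lambda]}$.
\end{prop}
\begin{proof}
Fix $n$, and let $F$ be either of the exact functors $X\mapsto X_n$ and $X\mapsto\Phi(X)_n$. By Theorem~\ref{thm:char}, the numbers $d_\mu=\dim F(L(\mu))$ are the same for both. So it suffices to prove that
\begin{equation*}
F\cong G\coloneqq\bigoplus_{n(\mu)\leq n}\Pi_\mu^{\oplus d_\mu}.
\end{equation*}
Choose a basis of each $F(L(\mu))$. As $F$ preserves surjections, the basis lifts to vectors $v_{\mu,i,t}\in F(P_t(\mu))$, $1\leq i\leq d_\mu$, that are compatible as $t$ varies. Sending $f\colon P_t(\mu)\to X$ in the summand $(\mu,i)$ to $F(f)v_{\mu,i,t}$ defines a natural transformation $G\to F$.

By construction, it is bijective on $L(\mu)$ whenever $n(\mu)\leq n$. Both functors vanish on modules concentrated in degrees greater than $n$. By \ref{A3} and the five lemma, it is bijective on every $X$.
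\end{proof}

We transport the action of $\W$ from $\Phi(X)$ to $X$ along $\chi_X$. Assertions (1) and (2) follow from Theorem~\ref{thm:char} and the properties of $\Phi$. Naturality says that every $\hat\g$-linear map is $\W$-linear. Applying this to inclusions and projections, we see that $\hat\g$-submodules are $\W$-submodules, and that submodules, quotients and finite direct sums carry the induced $\W$-actions.

\subsection{Homomorphisms and Submodules}

\begin{lem}\label{lem:hom}
For $\mu,\mu'\in[\hat\lambda]$, one has $\dim\Hom_\W(M(\mu),M(\mu')^*)\leq\delta_{\mu,\mu'}$.
\end{lem}
\begin{proof}
Let $\phi$ be a nonzero $\W$-homomorphism. It preserves degrees by (1). Its image is a quotient of the Verma module $M_\W(\bar\mu)$ and so has lowest degree $n(\mu)$. The image is also a nonzero submodule of a contragredient Verma module, and so contains the line of lowest degree $n(\mu')$. Hence $n(\mu)=n(\mu')$, and $\phi$ restricts to an isomorphism between the two lowest lines. This restriction determines $\phi$.

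The lowest line of $M(\mu')^*$ lies in $L(\mu')\cong L_\W(\bar\mu')$. Comparing the actions of the Zhu algebra on the two lines, we find that $\xi=\bar\mu+\rho-\kappa'\rho^\vee$ and $\xi'=\bar\mu'+\rho-\kappa'\rho^\vee$ are conjugate under $W$. They also differ by an element of $Q$. The group $\{w\in W\mid w\xi-\xi\in Q\}$ is generated by the reflections in the $\alpha\in R$ that are integral for $\xi$ \cite[Theorem~3.4]{Hum08}, so it is trivial by \eqref{eq:nondeg}. Thus $\bar\mu=\bar\mu'$. Together with $n(\mu)=n(\mu')$, this gives $\mu=\mu'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(3)]
First, let $X$ have a finite Verma flag and $Y$ a finite dual Verma flag. In $\cO$, one has $\dim\Hom(M(\mu),M(\mu')^*)=\delta_{\mu,\mu'}$ and $\operatorname{Ext}^1(M(\mu),M(\mu')^*)=0$. Hence
\begin{equation*}
\dim\Hom_{\hat\g}(X,Y)=\sum_\mu(X:M(\mu))\,(Y:M(\mu)^*)\geq\dim\Hom_\W(X,Y),
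\end{equation*}
where the inequality follows from Lemma~\ref{lem:hom} and the left exactness of $\Hom_\W$. Since $\Hom_{\hat\g}(X,Y)\subseteq\Hom_\W(X,Y)$, the two spaces coincide.

Now let $\phi\colon X\to Y$ be $\W$-linear, with $X$ and $Y$ arbitrary. Consider all morphisms $f\colon A\to X$ and $g\colon Y\to B$ in $\cO_{[\hat\lambda]}$ for which $A$ has a finite Verma flag and $B$ a finite dual Verma flag. The images of the $f$ cover $X$, as one sees by inducing finite-dimensional Borel submodules of $X$ and taking block components. Dually, the $g$ separate the vectors of $Y$. Each $g\phi f$ is $\hat\g$-linear by the first case. So $g(a\phi-\phi a)f=0$ for all $a\in\hat\g$ and all $f$ and $g$, and therefore $a\phi=\phi a$.
\end{proof}

\begin{lem}\label{lem:singular}
If there is a nonzero $\W$-homomorphism $\mathbf{M}(\nu)\to X$ with $X\in\cO_{[\hat\lambda]}$, then $\mathbf{M}(\nu)\cong M(\mu)$ as $\W$-modules for some $\mu\in[\hat\lambda]$.
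\end{lem}
\begin{proof}
Suppose that the generator is mapped to $X_n$. Then $\mathbf{L}(\nu)$ is a subquotient of $X$ with lowest degree $n$. It is hence a subquotient of one of the factors in \ref{A3}, and this factor must be some $L(\mu)$. So $\mathbf{L}(\nu)\cong L_\W(\bar\mu)$, and the corresponding Verma modules are isomorphic.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(4) and (5)]
Let $U\subseteq X$ be a $\W$-submodule. After dividing by the sum of all $\hat\g$-submodules contained in $U$, we may assume that $U$ contains no nonzero $\hat\g$-submodule. We must show that $U=0$.

Otherwise, the lowest graded piece of $U$ contains an eigenvector for the commutative Zhu algebra. This gives a nonzero $\W$-homomorphism from a Verma module to $U$. By Lemma~\ref{lem:singular} its source can be taken to be some $M(\mu)$, and by (3) it is then $\hat\g$-linear. Its image is a nonzero $\hat\g$-submodule of $U$, a contradiction. This proves (4).

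For (5), let $v_1,\dots,v_m\in X$. By (4), the vector $(v_1,\dots,v_m)\in X^{\oplus m}$ generates the same subspace under $\hat\g$ as under $\W$. This is the assertion.
\end{proof}

\subsection{Singular Vectors and Ideals}

By a singular vector we mean the image of the generator of a Verma module under a nonzero homomorphism. Theorem~\ref{thm:main} and Lemma~\ref{lem:singular} give:

\begin{cor}\label{cor:verma}
For compatible $\lambda$, there is a graded vector-space isomorphism $M_k(\lambda)\to M_\W(\lambda)$ that induces bijections on singular vectors and on submodules. In particular, it descends to an isomorphism $L_k(\lambda)\to L_\W(\lambda)$.
\end{cor}

\begin{cor}\label{cor:ideals}
For good $k$, there is a graded vector-space isomorphism $V^k(\g)\to\W^{k'}(\g)$ that induces a bijection on ideals.
\end{cor}
\begin{proof}
The vacuum module $\W$ is a quotient of $M_\W(0)$. By Theorem~\ref{thm:main}, it is therefore isomorphic to $M_k(0)/S$ for a $\hat\g$-submodule $S$. As $\W$ has no vectors of weight $1$, $S$ contains the vectors $f_iv$, $1\leq i\leq\ell$, where $v$ is the highest-weight vector. So $M_k(0)/S$ is a quotient of $V^k(\g)$. The root count in Lemma~\ref{lem:verma} gives
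\begin{equation*}
\ch^*_{V^k(\g)}(q^{-\rho^\vee},q^N)=\frac{\prod_{\alpha>0}(1-q^{\Ht\alpha})}{(q;q)_\infty^\ell}=\prod_{i=1}^\ell\frac{1}{(q^{m_i+1};q)_\infty}=\ch^*_\W(q),
\end{equation*}
and so $M_k(0)/S=V^k(\g)$. The ideals of a vertex operator algebra are its submodules, and Theorem~\ref{thm:main}(4) applies.
\end{proof}

\section{Integral Case}

Let $k\in\Z_{\geq0}$ be good, and let $P_+^k$ be the set of dominant integral weights of level at most $k$. Both $L_k(\g)$ and $\W_{k'}(\g)$ are rational.

\begin{cor}\label{cor:integral}
With the action of Theorem~\ref{thm:main}, the modules $L_k(\lambda)$ for $\lambda\in P_+^k$ form a complete list of the irreducible $\W_{k'}(\g)$-modules, without repetitions.
\end{cor}
\begin{proof}
By \cite{FKW92,Ara15b}, the irreducible modules are the $L_\W(\lambda-\kappa'\eta)$, where $\lambda\in P_+^k$ and $\eta$ is a dominant coweight whose pairing with the highest root is at most $N-h=1$. Two pairs $(\lambda,\eta)$ give the same module exactly if they are related by the diagonal action of $P^\vee/Q^\vee$, where $Q^\vee$ is the coroot lattice. The possible $\eta$ are $0$ and the minuscule coweights, and this group permutes them simply transitively. So each orbit contains exactly one pair with $\eta=0$.
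\end{proof}

The twist of $L_\W(\lambda)$ is the $N$-th power of the twist of $L_k(\lambda)$, multiplied by the sign $(-1)^{2(\lambda,\rho^\vee)}$. For $\sl_2$, this sign is exactly the obstruction to Conjecture~4.2 of \cite{AM26}.

\begin{thm}\label{thm:galois}
Let $p\geq4$, $3\nmid p$ and $\zeta=e^{\pi i/2p}$. As a braided fusion category, $\mathcal{D}=\Rep(L_\mathrm{Vir}(c_{p,3},0))$ is the conjugate of $\mathcal{C}=\Rep(L_{p-2}(\sl_2))$ under $\zeta\mapsto\zeta^3$. As a ribbon category, $\mathcal{D}$ is not equivalent to any Galois conjugate of $\mathcal{C}$.
\end{thm}
\begin{proof}
Both categories have simple objects $X_0,\dots,X_{p-2}$ with the fusion rules of $\sl_2$ at level $p-2$. We use the classification of such categories \cite{FK93,EM17}. A braided fusion category with these fusion rules is a semisimplified Temperley-Lieb category $\mathrm{TL}(A)$ generated by $X_1$. It is defined over $\Q(A)$, where $A$ is the Kauffman variable. It has two ribbon structures $\epsilon=\pm1$, for which
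\begin{equation*}
\dim X_1=-\epsilon(A^2+A^{-2}),\qquad\theta_{X_1}=-\epsilon A^3,\qquad\theta_{X_2}=A^8,
\end{equation*}
and $X_r$ has Frobenius-Schur indicator $\epsilon^r$. In particular, $A=-\epsilon\theta_{X_1}^3\theta_{X_2}^{-1}$.

The twists are given by the conformal weights, and $\dim X_1=S_{01}/S_{00}$ \cite{Hua08}. The known modular data \cite{DMS97} yield
\begin{alignat*}{4}
\mathcal{C}\colon&\quad&\dim X_1&=\zeta^2+\zeta^{-2},&\theta_{X_1}&=\zeta^3,&\theta_{X_2}&=\zeta^8,\\
\mathcal{D}\colon&\quad&\dim X_1&=-(\zeta^6+\zeta^{-6}),\quad&\theta_{X_1}&=-\zeta^9,\quad&\theta_{X_2}&=\zeta^{24}.
\end{alignat*}
For $\mathcal{C}$ we get $A=-\epsilon\zeta$, and the dimension forces $\epsilon=-1$ and $A=\zeta$. For $\mathcal{D}$ we get $A=\epsilon\zeta^3$, and the dimension forces $\epsilon=1$ and $A=\zeta^3$. Since $(3,4p)=1$, the first assertion follows.

Frobenius-Schur indicators are preserved by ribbon equivalences and, being rational, by Galois conjugation. They all equal $1$ in $\mathcal{D}$, whereas $X_1\in\mathcal{C}$ has indicator $-1$.
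\end{proof}

For $p=4$, the two indicators were already noted in \cite{AM26}. For odd $p$, that paper cites Gannon's unitarisation \cite{Gan03} in support of the conjecture. By the theorem, that relation has to be read up to the above change of ribbon structure.

\section{Other Nilpotent Orbits}\label{sec:nilpotent}

Jiang \cite{Jia26} also found identities between W-algebras for two different nilpotent orbits at boundary admissible levels. We give a criterion for such an identity to extend to other levels and to all irreducible ordinary modules.

Let $f$ be a nilpotent element in an $\sl_2$-triple with semisimple element $2x\in\h$, and let $H_f$ be the corresponding reduction functor. Let $Z_f(e^z,q)$, for $z\in\h^f$, be the character of $\W^k(\g,f)$. It does not depend on $k$. For dominant integral $\lambda$, expand $\ch^*_{L_k(\lambda)}=\sum_\mu c_\mu\ch^*_{V^k(\mu)}$ in characters of Weyl modules. Then \cite{KRW03,Ara15a}
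\begin{equation}\label{eq:euler}
\ch^*_{H_f(L_k(\lambda))}(e^z,q)=Z_f(e^z,q)\sum_\mu c_\mu\,q^{\Delta_\mu}\ch_\mu(e^zq^{-x}),
\end{equation}
where $\ch_\mu$ is the character of the irreducible $\g$-module of highest weight $\mu$.

\begin{prop}
Let $d\in\Z_{>0}$, assume that $\kappa\notin\Q$ or $(d,pr^\vee)=1$, and put $k_d=-h^\vee+\kappa/d$. Let $(f,x)$ and $(f',x')$ be as above, with $y\coloneqq dx-x'\in\h^f$. Suppose that $Z_f(e^zq^y,q^d)$ is defined and equals $Z_{f'}(e^z,q)$ for all $z$ in a subspace $\mathfrak{a}\subseteq\h^f\cap\h^{f'}$. Then, for all dominant integral $\lambda$ and all $z\in\mathfrak{a}$,
\begin{equation*}
\ch^*_{H_f(L_k(\lambda))}(e^zq^y,q^d)=\ch^*_{H_{f'}(L_{k_d}(\lambda))}(e^z,q).
\end{equation*}
\end{prop}
\begin{proof}
By Weyl's character formula, $c_\mu$ is also the coefficient of $M_k(\mu)$ in the expansion of $L_k(\lambda)$ in Verma modules. By Lemma~\ref{lem:good} and Proposition~\ref{prop:equiv} with $\eta=0$, it is the same at the levels $k$ and $k_d$. Passing from $k$ to $k_d$ multiplies $\Delta_\mu$ by $d$, and $e^zq^yq^{-dx}=e^zq^{-x'}$. So the two instances of \eqref{eq:euler} agree term by term. The sum is infinite only if $\kappa\in\Q_{>0}$. In that case $\Delta_\mu$ grows quadratically in $\mu$, so the substitution may be made term by term.
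\end{proof}

For example, let $\g=\sl_3$ and $d=2$, let $f$ be minimal and $f'$ principal. Then $x'=2x$, and we take $\mathfrak{a}=0$. The generators have weights $1,\frac32,\frac32,2$ and $2,3$, respectively, so $Z_f(1,q^2)=Z_{f'}(q)$. The identity thus holds for all dominant integral $\lambda$ whenever $\kappa$ is irrational or has odd numerator. The case $\kappa=3/4$ and $\lambda=0$ is the identity of Schur indices $\mathcal{I}_{(A_1,A_5)}(q^2)=\mathcal{I}_{(A_2,A_4)}(q)$ in \cite{Jia26}.

\section{Outlook: Characteristic Three}\label{sec:three}

The isomorphisms in Proposition~\ref{prop:natural} depend on choices. We end with an observation that may single out preferred ones for $\sl_2$. It is a loop version of the classical fact that the three-dimensional Witt algebra in characteristic $3$ is $\sl_2$. Define the Virasoro algebra over $\Z[1/2]$ by $[L_m,L_n]=(m-n)L_{m+n}+\frac12\binom{m+1}{3}\delta_{m+n,0}C$.

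\begin{prop}\label{prop:three}
Over a field of characteristic $3$, the map
\begin{equation*}
e_i\mapsto-L_{3i+1},\qquad h_i\mapsto L_{3i},\qquad f_i\mapsto L_{3i-1},\qquad K\mapsto C
\end{equation*}
is an isomorphism of Lie algebras from $\hat\sl_2$ to the Virasoro algebra.
\end{prop}
\begin{proof}
In characteristic $3$, one has $\frac12=2=-1$ and $\binom{3i+1}{3}=\binom{3i+2}{3}=i$. Hence
\begin{align*}
[L_{3i},L_{3j\pm1}]&=\pm2L_{3(i+j)\pm1},&[L_{3i},L_{3j}]&=2i\delta_{i+j,0}C,\\
[-L_{3i+1},L_{3j-1}]&=L_{3(i+j)}+i\delta_{i+j,0}C,&[L_{3i\pm1},L_{3j\pm1}]&=0.
\end{align*}
These are the relations of $\hat\sl_2$.
\end{proof}

Up to the sign, this is the assignment of modes that defines the map $\varphi^+$ in \cite{AM26}. Suppose that $\kappa$ is a $3$-adic unit and that the Dynkin label $\lambda$ is a $3$-adic integer. Then the central charge $13-2\kappa-18/\kappa$ is congruent to $k$ modulo $3$, and $\Delta'_\lambda$ is congruent to $\lambda$. So, once the signs are inserted, $\varphi^+$ reduces modulo $3$ to an isomorphism of Verma modules. We have not been able to decide the following.

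\begin{prob}
For such $\kappa$ and $\lambda$, can the isomorphism in Corollary~\ref{cor:verma} be defined over the $3$-adic integers so that it reduces to the one given by Proposition~\ref{prop:three}?
\end{prob}

\end{document}
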